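\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\WED}{\operatorname{WED}}
\newcommand{\pr}{\operatorname{prec}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\rd}[2]{\lfloor #1\rfloor_{#2}}

\title{\bfseries\boldmath Metric Weighted Edit Distance:\\
An Elementary \((3+\varepsilon)\)-Approximation in
\(\widetilde O_\varepsilon(N^{1.6})\) Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Kipouridis, and Kociumaka (2026) showed that edit distance with
arbitrary metric costs has a randomized \((3+\varepsilon)\)-approximation
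running in \(\Ot(N^{8/5}/\varepsilon^{16/5})\) time on strings of total
length \(N\). We give a short, self-contained proof of this theorem, with
the same guarantees and the same dependence on \(\varepsilon\).

The algorithm keeps the framework of sampled centers and sparse search,
but it is built only from the textbook dynamic program, sorting, binary
search, and Dijkstra's algorithm. A counting argument about banded
dynamic programs replaces the planar distance oracle and the
decomposition of the edit grid into rectangles. The sparse search is one
loop over scales, and the algorithm finds its own distance budget.
\end{abstract}

\section{Introduction}

Weighted edit distance compares two strings when some edits matter more
than others. Let \(w\) be a metric on \(\Sigma\cup\{\bot\}\), where
\(\Sigma\) is an alphabet and \(\bot\) is an extra symbol. We pay
\(w(a,b)\) to replace \(a\) with \(b\), and \(w(a,\bot)\) to insert or
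delete \(a\). The cost of the cheapest way to turn \(X\) into \(Y\) is
denoted by \(\WED(X,Y)\). For \(N=|X|+|Y|\), dynamic programming finds it
in \(O(N^2)\) time~\cite{Sel74,WF74}. Under the Strong Exponential Time
Hypothesis, the exponent cannot be lowered even when all edits cost
one~\cite{BI18}.

\paragraph{Approximation algorithms.}
For unit costs, a constant factor in truly subquadratic time is due to
Chakraborty, Das, Goldenberg, Kouck\'y, and Saks~\cite{CDGKS20}.
Andoni~\cite{And18,And20} reached the factor \(3+\varepsilon\), and
Goldenberg, Rubinstein, and Saha~\cite{GRS20} did so in \(N^{8/5+o(1)}\)
time. A recent preprint~\cite{OAI26} gives an almost-linear approximation
scheme, again for unit costs.

For general metrics, Kuszmaul~\cite{Kus19} traded a polynomial
approximation factor for a polynomial speedup. The factor
\(3+\varepsilon\) was then obtained independently by Mader, Tavasoli, and
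Wang~\cite{MTW26} in \(\Ot(N^{7/4}/\varepsilon^8)\) time and by Das,
Kipouridis, and Kociumaka~\cite{DKK26} in
\(\Ot(N^{8/5}/\varepsilon^{16/5})\) time. Gorbachev~\cite{Gor26} achieved
the factor \(3\) in \(\Ot(N^{40/21})\) time, using the algorithm
of~\cite{DKK26} as a subroutine. We know of no other proof of the bound
of~\cite{DKK26}.

\subsection*{Our result}

We reprove the main theorem of~\cite{DKK26} in the model used there. This
is a real RAM with \(O(\log(N/\varepsilon))\)-bit integers and no floor
operation on reals. An arithmetic operation, a comparison, a query to
\(w\), and an unbiased random bit each cost one step. Factors
polylogarithmic in \(N/\varepsilon\) are hidden by \(\Ot\). \emph{With high
probability} means with probability at least \(1-N^{-c}\), for a constant
\(c\) of our choice.

\begin{theorem}[Main result; first proved in~\cite{DKK26}]
\label{thm:main}
A randomized algorithm, given strings \(X,Y\) of total length \(N\ge2\),
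an oracle for the metric \(w\), and \(0<\varepsilon\le1\), always stops
within \(\Ot(N^{8/5}/\varepsilon^{16/5})\) steps and outputs a number
\(Q\) such that:
\begin{enumerate}
\item \(Q\ge\WED(X,Y)\) for all random choices.
\item \(Q\le(3+\varepsilon)\WED(X,Y)\) with high probability.
\end{enumerate}
\end{theorem}

About edit distance, the proof assumes only the classical dynamic program
and the triangle inequality. The table shows what takes the place of each
component of the original proof.

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
In~\cite{DKK26} & Here\\
\midrule
Rectangle cover, with forced pairs of heavy characters
 & A band and a double count\\
Rows cut at mass levels; a tailored family of windows
 & Rows of fixed length; greedy nets\\
Oracles built on Klein's planar data structure~\cite{Kle05}
 & The textbook dynamic program\\
Search on a tree, with exact weighted sampling
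 & One loop with independent coin flips\\
Random simplification and a separate scale test
 & The algorithm tests its own budgets\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Tools.}
Certified shortcuts and the split into a dense and a sparse case come
from~\cite{CDGKS20}. Sampling centers from \(Y\), and propagating anchors
through rows sampled in proportion to their radii, are Andoni's
ideas~\cite{And18,And20}. Discarding light characters and searching among
the deletion costs for a budget go back to Kuszmaul~\cite{Kus19}. Prefix
masses as coordinates and the error bound for discarded characters appear
in both~\cite{DKK26} and~\cite{MTW26}. Grids whose spacing follows the
distance are used in~\cite{CDGKS20,GRS20} and, with weights,
in~\cite{MTW26}. Gorbachev's unit-cost algorithm~\cite{Gor26} takes as
centers all prefixes read from a sampled start, and it searches only for
parts of the alignment that are inexpensive relative to the radii at
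every scale. We use both ideas. Banded dynamic programming is
classical~\cite{Ukk85}, and Lemma~\ref{lem:safe} is a discrete form of
Riesz's rising sun lemma~\cite{Rie32}.

Our contribution is the way the centers are shared
(Lemmas~\ref{lem:table} and~\ref{lem:centers}), the tree-free search and
its analysis (Section~\ref{sec:search}), and the shorter choice of budget
(Section~\ref{sec:budget}).

\section{Technical overview}

Suppose we know a budget \(D\ge\WED(X,Y)\) and may err by
\(O(\varepsilon D)\). Cut \(X\) into rows of about \(N^{1/5}\) characters.
An optimal alignment pairs row \(i\) with an unknown fragment of \(Y\), at
some cost \(d_i\). We build a graph in which every row can be crossed
cheaply between the two ends of its fragment.

\paragraph{Centers.}
A \emph{probe} compares one row with the fragments that begin at one
position of \(Y\). Probing a random set of positions gives row \(i\) a
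\emph{center} at some distance \(r_i\), its \emph{radius}. A detour
through the center crosses the row at cost about \(d_i+2r_i\). Many rows
share a center, so we can afford to compare the centers with \(Y\). To
compute distances of order \(x\), we run a dynamic program in a band of
width \(O(x)\) from starts that are \(\varepsilon x\) apart. Each cell lies
in only \(O(1/\varepsilon)\) of these bands, so all starts together cost
little more than one full table.

\paragraph{Search.}
The detours give the factor three wherever the radii add up to no more
than the costs. Elsewhere we must probe the true start of the fragment.
Few starts beat the center, because the center was the best of a random
sample. We find the relevant ones from coarse to fine. At scale
\(\lambda\), row \(j\) is selected with probability about \(r_j/\lambda\),
and it is probed at about \(\lambda/r_j\) starts around each success from
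scale \(2\lambda\). These two factors cancel in the running time.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Edit distance and mass}

The \emph{boundaries} of a string \(Z\) are the integers in
\([0\dd|Z|]\), and \(Z[p\dd q)\) is the fragment between boundaries
\(p\le q\). The \emph{mass} of a character is \(g(a)=w(a,\bot)>0\). Let
\(\mu(Z)\) be the total mass of \(Z\), and let
\(\mu_Z(p)=\mu(Z[0\dd p))\). For boundaries \(p,q\) of \(Y\), in either
order, put \(\mu(p,q)=|\mu_Y(p)-\mu_Y(q)|\).

An \emph{alignment} of \(U\) and \(V\) pairs some of their characters in
order. It pays \(w(a,b)\) for each pair and \(g(a)\) for each unpaired
character. Equivalently, it is a monotone path through the edit grid
\([0\dd|U|]\times[0\dd|V|]\). We use two classical
facts~\cite{Sel74,WF74}. First, \(\WED(U,V)\) is the least cost of an
alignment, and the dynamic program on the grid finds the distances between
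all pairs of prefixes in constant time per cell. Second, \(\WED\) is a
metric on strings.

\begin{observation}[Mass and distance]
\label{obs:mass}
The following inequalities hold.
\begin{enumerate}
\item[(a)] \(|\mu(U)-\mu(V)|\le\WED(U,V)\) for all strings \(U,V\).
\item[(b)] \(\WED(C,V)\le\mu(V)-\mu(C)\) if \(C\) is a subsequence of \(V\).
\item[(c)] \(\WED(Y[p\dd q),Y[p'\dd q'))\le\mu(p,p')+\mu(q,q')\) if
\(p\le p'\) and \(q\le q'\).
\end{enumerate}
\end{observation}

\begin{proof}
The mass of a string is its distance to the empty string, which gives~(a).
For~(b), insert the missing characters. For~(c), apply~(b) to both
fragments inside \(Y[p\dd q')\).
\end{proof}

\subsection{Parameters, rows, and nets}

Write \(d=\WED(X,Y)\). Let \(\zeta\) be the largest power of two not
exceeding \(\varepsilon/100\). We aim for time \(\Ot(T)\), where
\(T=N^{8/5}/\zeta^{16/5}\). If \(\zeta^3N<1\), then \(N^2\le T\) and we
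compute \(d\) exactly. We also do so if a string is empty. From now on,
both strings are nonempty and \(\zeta^3N\ge1\), so \(N\ge10^6\).

Let \(W\) be the least power of two with \(W^5\ge\zeta^3N\), and put
\[
 K=3W/\zeta,\qquad k=W^2/\zeta,\qquad \ell=\lceil\log_2N\rceil.
\]
The choice of \(W\) gives
\begin{equation}
\label{eq:balance}
 \frac{N^2}{\zeta^2W^2}=O(T)
 \qquad\text{and}\qquad
 \frac{NW^3}{\zeta^5}=O(T).
\end{equation}
Let \(R=\lceil|X|/W\rceil=O(N/W)\) and \(x_i=\min\{iW,|X|\}\). For
\(i\in[0\dd R)\), \emph{row} \(i\) is \(U_i=X[x_i\dd x_{i+1})\). A
\emph{point} is a pair \((i,p)\) with \(i\in[0\dd R]\) and \(p\) a boundary
of \(Y\). Its \emph{offset} is
\[
 \delta(i,p)=\mu_Y(p)-\mu_X(x_i).
\]

\paragraph{Scales.}
Until Section~\ref{sec:budget}, fix a budget \(D>0\) and let
\(\Delta=\zeta D/R\). The \emph{scales} are
\(\Delta,2\Delta,4\Delta,\ldots,\lambda_{\max}\), where \(\lambda_{\max}\)
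is the first of them above \(RD\). There are \(O(\log N)\) scales. For
\(0\le x\le2D\), let \(\pr(x)\) be the largest scale not exceeding
\(\max\{\zeta x,\Delta\}\). Then \(\pr(x)\le D\) and
\begin{equation}
\label{eq:prec}
 \zeta x/2<\pr(x)\le\zeta x+\Delta.
\end{equation}

\paragraph{Nets.}
For a scale \(\sigma\), the \emph{net} \(P_\sigma\) is built in one scan of
the boundaries of \(Y\). Keep \(0\), and keep every later boundary whose
mass distance from the last kept one is at least \(\sigma\). Let
\(\rd{y}{\sigma}\) be the largest element of \(P_\sigma\) that is at most
\(y\). Then \(\mu(\rd{y}{\sigma},y)<\sigma\). Put
\[
 P=\bigcup_\sigma P_\sigma
 \qquad\text{and}\qquad
 B_i=\{p\in P:|\delta(i,p)|\le2D\}\quad\text{for }i\in[0\dd R].
\]
An interval of length \(x\) contains the prefix masses of at most
\(x/\sigma+1\) elements of \(P_\sigma\). For \(x=O(D)\), it therefore
contains those of \(\Ot(R/\zeta)\) elements of \(P\). In particular,
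\(|B_i|=\Ot(R/\zeta)\).

\subsection{The reference alignment}

For the analysis only, fix an optimal alignment of \(X\) and \(Y\). Choose
boundaries \(0=y_0\le\cdots\le y_R=|Y|\) such that it passes through every
\((x_i,y_i)\). Define
\[
 V_i=Y[y_i\dd y_{i+1}),\qquad d_i=\WED(U_i,V_i),\qquad c_i=d_i+4\Delta.
\]
Then \(\sum_id_i\le d\) and \(\sum_ic_i\le d+4\zeta D\). The padding in
\(c_i\) will absorb all additive rounding errors. By
Observation~\ref{obs:mass}(a),
\begin{equation}
\label{eq:drift}
 |\delta(j,y_j)-\delta(i,y_i)|\le d_i+\cdots+d_{j-1}
 \qquad\text{for }i\le j.
\end{equation}
As \(\delta(0,0)=0\), every \(|\delta(i,y_i)|\) is at most \(d\). Hence,
\begin{equation}
\label{eq:band}
 \rd{y_i}{\sigma}\in B_i
 \qquad\text{whenever }d\le D\text{ and }\sigma\le D.
\end{equation}

\section{Paths through shortcuts}

The algorithm builds a graph on the points, with two kinds of edges. A
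\emph{slide} leads from any \((i,p)\) to any \((i,q)\) at cost
\(\mu(p,q)\). Slides may go backward, and they are not stored. A
\emph{shortcut} leads from \((i,p)\) to \((i+1,q)\), where \(p\le q\), and
its cost must be at least \(\WED(U_i,Y[p\dd q))\). We say that row \(i\)
\emph{can be crossed at cost} \(z\) if some path from \((i,y_i)\) to
\((i+1,y_{i+1})\) costs at most \(z\).

\begin{lemma}[Shortest paths]
\label{lem:path}
Given \(m\) shortcuts, the distance from \((0,0)\) to \((R,|Y|)\) is at
least \(d\), and it can be computed in \(\Ot(N+m)\) time.
\end{lemma}

\begin{proof}
Let \(\varphi(i,p)=\WED(X[0\dd x_i),Y[0\dd p))\). No edge increases
\(\varphi\) by more than its cost. For slides, this follows from the
triangle inequality and Observation~\ref{obs:mass}(c). For shortcuts, it
follows by concatenating alignments. Since \(\varphi(0,0)=0\) and
\(\varphi(R,|Y|)=d\), the lower bound holds.

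To compute the distance, keep only the two terminals and the ends of the
shortcuts. Sort the kept points with each first coordinate, join neighbors
by slides in both directions, and run Dijkstra's algorithm.
\end{proof}

\section{Two comparison routines}

Both routines run the textbook dynamic program. The first compares a row
with \(Y\) at one start. The second compares a center with \(Y\) at many
starts.

\subsection{Probing one start}

Let \(V^\sigma\) be the subsequence of \(V\) formed by its characters of
mass greater than \(\sigma/W\). For a boundary \(p\) of \(Y\), let
\(Z_\sigma(p)\) consist of the first \(K\) characters of
\(Y[p\dd|Y|)^\sigma\), or all of them if there are fewer. Define
\[
 e(i,p)=\min\{\WED(U_i,C):\sigma\text{ is a scale and }
 C\text{ is a prefix of }Z_\sigma(p)\}.
\]
The empty prefix is allowed, so \(e(i,p)\le\mu(U_i)\).

\begin{lemma}[Probes]
\label{lem:probe}
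After \(\Ot(N)\) preprocessing time, any point \((i,p)\) with \(i<R\) can be
\emph{probed} in \(\Ot(k)\) time. The probe returns \(e(i,p)\) together
with a minimizing prefix, and it adds shortcuts. For every \(y\ge p\) with
\(x:=\WED(U_i,Y[p\dd y))\le2D\), the following hold:
\begin{enumerate}
\item \(e(i,p)\le(1+2\zeta)x+2\Delta\).
\item After the probe, some path from \((i,p)\) to \((i+1,y)\) costs at
most \((1+2\zeta)x+2\Delta\).
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The algorithm.}
For each scale \(\sigma\), list in advance the positions of the characters
of \(Y^\sigma\). A probe locates each \(Z_\sigma(p)\) by binary search and
runs the dynamic program on \(U_i\) and \(Z_\sigma(p)\). This takes
\(\Ot(WK)=\Ot(k)\) time and gives \(\WED(U_i,C)\) for every prefix \(C\).
Let \(q\) be the boundary of \(Y\) just after the last character of \(C\),
with \(q=p\) if \(C\) is empty. Add a shortcut from \((i,p)\) to
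\((i+1,q)\) of cost
\[
 \WED(U_i,C)+\mu(p,q)-\mu(C).
\]
This cost is admissible by Observation~\ref{obs:mass}(b).

\emph{Accuracy.}
Put \(V=Y[p\dd y)\) and \(\sigma=\pr(x)\), and take an optimal alignment of
\(U_i\) and \(V\). It has at most \(W\) pairs, and every unpaired
character of \(V^\sigma\) costs more than \(\sigma/W\). So
\(|V^\sigma|\le W+xW/\sigma\le K\) by~\eqref{eq:prec}, and \(V^\sigma\) is
a prefix of \(Z_\sigma(p)\).

Now break up every pair \((a,b)\) in which the character \(b\) of \(V\) has
\(g(b)\le\sigma/W\). Since \(g(a)+g(b)\le w(a,b)+2g(b)\), the cost grows by
at most \(2\sigma\) in total. All characters of \(V\) outside \(V^\sigma\)
are now unpaired. Therefore,
\[
 \WED(U_i,V^\sigma)+\mu(V)-\mu(V^\sigma)\le x+2\sigma
 \le(1+2\zeta)x+2\Delta.
\]
The left side is at least \(e(i,p)\). It is also the cost of taking the
shortcut for \(C=V^\sigma\), which ends at some \(q\le y\), and then sliding
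to \(y\).
\end{proof}

\subsection{Tabulating many starts}

\begin{lemma}[Banded tables]
\label{lem:table}
Let \(Z\) be a string, and let \(I\) be a set of \(n\) consecutive
boundaries of \(Y\). The \emph{table} of \((Z,I)\) lists all tuples
\((C,\sigma,p,q)\) such that \(C\) is a prefix of \(Z\), \(\sigma\) is a
scale, \(p\le q\) lie in \(P_\sigma\cap I\), and
\[
 \WED(C,Y[p\dd q))\le3\sigma/\zeta.
\]
Each triple \((C,\sigma,p)\) occurs in \(O(1/\zeta)\) tuples. The sorted
table, together with these distances, can be computed in
\(\Ot((|Z|+1)n/\zeta)\) time.
\end{lemma}

\begin{proof}
Prefixes are represented by their lengths. For each \(\sigma\) and each
\(p\in P_\sigma\cap I\), run the dynamic program for \(Z\) against \(Y\)
from the cell \((0,p)\). Use only the cells \((a,y)\) with \(y\in I\),
\(y\ge p\), and
\begin{equation}
\label{eq:cell}
 |\mu_Y(y)-\mu_Y(p)-\mu_Z(a)|\le3\sigma/\zeta.
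\end{equation}
For each \(a\), these \(y\) form a range, found by binary search. Omitting
cells can only increase the computed values. By
Observation~\ref{obs:mass}(a), a path from \((0,p)\) of cost at most
\(3\sigma/\zeta\) satisfies~\eqref{eq:cell} at all its cells. Thus, all
distances up to \(3\sigma/\zeta\) are computed exactly.

For fixed \(\sigma,a,y\), only \(O(1/\zeta)\) starts \(p\in P_\sigma\)
satisfy~\eqref{eq:cell}. All runs at one scale therefore evaluate
\(O((|Z|+1)n/\zeta)\) cells in total. Likewise, for fixed \(\sigma,a,p\),
only \(O(1/\zeta)\) ends \(y\in P_\sigma\) satisfy~\eqref{eq:cell}.
\end{proof}

\section{Centers and radii}

We now assign a radius \(r_i\) to each row. A point \((i,p)\) with \(i<R\)
is \emph{close} if \(p\in B_i\) and \(e(i,p)<r_i\). The radii are
\emph{sparse} if every row has at most \(2k\ell\) close points.

\begin{lemma}[Crossing a row through its center]
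\label{lem:centers}
In expected time \(\Ot(T)\), one can choose radii \(r_i\in[0,D]\) and add
shortcuts so that:
\begin{enumerate}
\item The radii are sparse with probability at least \(1-1/N\).
\item If \(d\le D\), then on every outcome each row \(i\) can be crossed
at cost \((1+4\zeta)(c_i+2r_i)\).
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choosing the centers.}
Sample each element of \(P\) independently with probability \(1/k\). Call
row \(i\) \emph{heavy} if \(\mu(U_i)>D\), and \emph{light} otherwise. A
heavy row is its own center: \(C_i=U_i\). For a light row, probe \((i,p)\)
for all sampled \(p\in B_i\), and let \(C_i\) be the prefix returned with
the least value. If there is no such \(p\), let \(C_i\) be empty. In all
cases, \(r_i:=\WED(U_i,C_i)\le D\). This step takes expected time
\(\Ot(N+R^2/\zeta)=\Ot(T)\), since a row makes \(\Ot(R/(\zeta k))\) probes
in expectation.

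\emph{Sparsity.}
A heavy row has no close points. For a light row with \(|B_i|>2k\ell\),
order \(B_i\) by \(e(i,p)\). If one of the first \(2k\ell\) elements is
sampled, then no later element is close. None of them is sampled with
probability \((1-1/k)^{2k\ell}\le N^{-2}\). A union bound over the rows
proves the first claim.

\emph{Building the tables.}
Apply Lemma~\ref{lem:table} to the following pairs \((Z,I)\).
\begin{itemize}
\item For each sampled \(p\) and each scale \(\sigma\), take
\(Z=Z_\sigma(p)\) and \(I=\{y:\mu(p,y)\le5D\}\). Every boundary \(y\) is
within mass \(5D\) of \(\Ot(R/\zeta)\) elements of \(P\). So the expected
total time is
\[
 \Ot\Bigl(\frac1k\cdot\frac{NR}{\zeta}\cdot\frac K\zeta\Bigr)
 =\Ot\Bigl(\frac{N^2}{\zeta^2W^2}\Bigr).
\]
\item For each heavy row \(i\), take \(Z=U_i\) and
\(I=\{y:\mu_X(x_i)-2D\le\mu_Y(y)\le\mu_X(x_{i+1})+2D\}\). The intervals
\([\mu_X(x_i),\mu_X(x_{i+1}))\) of heavy rows are disjoint and longer than
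\(D\), so each boundary belongs to \(O(1)\) of these sets \(I\). The total
time is \(\Ot(NW/\zeta)\).
\item Take the empty string and all boundaries of \(Y\), in time
\(\Ot(N/\zeta)\).
\end{itemize}
Each row \(i\) now has a table in which \(C_i\) is a prefix of \(Z\) and
\(B_i\cup B_{i+1}\subseteq I\). Indeed, if a light row took its center
from \(p\in B_i\), then all of \(B_i\cup B_{i+1}\) is within mass
\(4D+\mu(U_i)\le5D\) of \(p\). The other two cases are immediate.

\emph{Adding the shortcuts.}
For every tuple \((C_i,\sigma,p,q)\) in this table with \(p\in B_i\), add a
shortcut from \((i,p)\) to \((i+1,q)\) of cost
\(r_i+\WED(C_i,Y[p\dd q))\). This is admissible by the triangle
inequality. There are \(\Ot(|B_i|/\zeta)\) such tuples per row, hence
\(\Ot(R^2/\zeta^2)\) in total, and binary search finds them.
By~\eqref{eq:balance}, all the bounds above are \(\Ot(T)\).

\emph{Crossing a row.}
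Suppose \(d\le D\), and let \(b=\WED(C_i,V_i)\le d_i+r_i\le2D\). Put
\(\sigma=\pr(b)\), \(p=\rd{y_i}{\sigma}\), and \(q=\rd{y_{i+1}}{\sigma}\).
Then \(p\le q\), and~\eqref{eq:band} gives \(p\in B_i\) and
\(q\in B_{i+1}\). By Observation~\ref{obs:mass}(c) and~\eqref{eq:prec},
\[
 \WED(C_i,Y[p\dd q))\le b+2\sigma\le3\sigma/\zeta,
\]
so the shortcut from \((i,p)\) to \((i+1,q)\) was added. Slide from
\(y_i\) to \(p\), take this shortcut, and slide to \(y_{i+1}\). The cost is
at most
\[
 r_i+b+4\sigma\le r_i+(1+4\zeta)b+4\Delta\le(1+4\zeta)(c_i+2r_i).\qedhere
\]
\end{proof}

\section{Searching for close points}
\label{sec:search}

Fix the radii, and put \(\rho_j=r_0+\cdots+r_{j-1}\) for \(j\in[0\dd R]\).
Note that \(\rho_R\le RD<\lambda_{\max}\). Row \(i\) is \emph{safe} if
\begin{equation}
\label{eq:safe}
 c_i+\cdots+c_{h-1}<(1-4\zeta)(\rho_h-\rho_i)
 \qquad\text{for every }h\in(i\dd R].
\end{equation}
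The unsafe rows can afford the detour through their centers, and the
search will take care of all safe rows.

\begin{lemma}[Unsafe rows]
\label{lem:safe}
The radii of the unsafe rows sum to at most \(\sum_ic_i/(1-4\zeta)\).
\end{lemma}

\begin{proof}
Take the first unsafe row \(i\) and an \(h\) that violates~\eqref{eq:safe}.
Remove the rows before \(h\), and repeat. The resulting blocks
\([i\dd h)\) are disjoint and cover all unsafe rows. The total radius of
each block is at most \((c_i+\cdots+c_{h-1})/(1-4\zeta)\).
\end{proof}

\subsection{The search procedure}

Let \(s=3\ell/\zeta\). For each scale \(\lambda\), we compute a set
\(A_\lambda\) of points called \emph{anchors}. Initially,
\(A_\lambda=\{(R,|Y|)\}\) for all \(\lambda\). Then, for
\(\lambda=\lambda_{\max}/2,\ldots,2\Delta,\Delta\) in this order, do the
following.
\begin{enumerate}
\item \emph{Select} each row \(j\) with \(r_j\ge\Delta\) independently,
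with probability \(\min\{1,sr_j/\lambda\}\) rounded up to a power of two.
This needs \(O(\log N)\) random bits per row.
\item For each selected row \(j\), put \(\sigma=\pr(\min\{r_j,\lambda\})\),
so that \(\sigma\le\lambda\). Probe every point \((j,p)\) with
\(p\in P_\sigma\cap B_j\) for which some \((j',p')\in A_{2\lambda}\)
satisfies
\begin{equation}
\label{eq:neighbor}
 |\rho_j-\rho_{j'}|\le2\lambda
 \qquad\text{and}\qquad
 |\delta(j,p)-\delta(j',p')|\le5\lambda.
\end{equation}
\item Add to \(A_\lambda\) every point just probed that is close.
\end{enumerate}

\begin{lemma}[Cost of the search]
\label{lem:time}
If the radii are sparse, the search takes expected time \(\Ot(T)\).
\end{lemma}

\begin{proof}
Fix a scale \(\lambda<\lambda_{\max}\) and a row \(j\) with
\(r_j\ge\Delta\). The rows \(j'\) with \(|\rho_j-\rho_{j'}|\le2\lambda\)
are consecutive, and all but the last have total radius at most
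\(4\lambda\). Each is selected at scale \(2\lambda\) with probability at
most \(sr_{j'}/\lambda\), so at most \(4s+1\) are selected in expectation.
By sparsity, the expected number of anchors in \(A_{2\lambda}\) that meet
the first condition of~\eqref{eq:neighbor} is
\(O(sk\ell)=\Ot(k/\zeta)\).

Put \(x=\min\{r_j,\lambda\}\). Row \(j\) is selected with probability at
most \(2sx/\lambda\), independently of \(A_{2\lambda}\). If it is selected,
each of those anchors causes at most
\(10\lambda/\sigma+1=O(\lambda/(\zeta x))\) probes, by~\eqref{eq:prec}.
Binary search in sorted lists finds both the anchors and the points to
probe. The factors \(x/\lambda\) and \(\lambda/x\) cancel, leaving
\(\Ot(k/\zeta^3)\) expected probes for this row and scale. The total
expected time is \(\Ot(Rk^2/\zeta^3)=\Ot(NW^3/\zeta^5)=\Ot(T)\).
\end{proof}

\subsection{Reaching the safe rows}

\begin{lemma}[Crossing the safe rows]
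\label{lem:safe-cross}
Suppose \(d\le D\). With probability at least \(1-1/N\), after the search
every safe row \(i\) can be crossed at cost \((1+2\zeta)c_i\).
\end{lemma}

\begin{proof}
Call row \(j\) \emph{cheap} if \(c_j<(1-3\zeta)r_j\). A cheap row has
\(r_j>\Delta\), so it is eligible for selection. For a safe row \(i\) and a
scale \(\lambda\), let
\[
 J_\lambda=\{j\in[i\dd R]:\rho_j-\rho_i<\lambda\}.
\]

\emph{Selecting cheap rows.}
Suppose \(R\notin J_\lambda\). Then \(\lambda<\lambda_{\max}\) and
\(J_\lambda=[i\dd h)\), where \(h\le R\) and \(\rho_h-\rho_i\ge\lambda\).
By~\eqref{eq:safe}, the rows of \(J_\lambda\) that are not cheap have total
radius at most
\[
 \frac{1-4\zeta}{1-3\zeta}(\rho_h-\rho_i)\le(1-\zeta)(\rho_h-\rho_i).
\]
So the cheap rows of \(J_\lambda\) have total radius at least
\(\zeta\lambda\). The probability that none of them is selected at scale
\(\lambda\) is at most \(\exp(-s\zeta)\le N^{-3}\). There are at most
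\(N^2\) pairs \((i,\lambda)\), so with probability at least \(1-1/N\) this
never happens. Assume this event, and fix a safe row \(i\).

\emph{Following the alignment.}
We prove, by downward induction on \(\lambda\), that
\begin{equation}
\label{eq:invariant}
 A_\lambda\text{ contains a point }(j,p)\text{ with }
 j\in J_\lambda,\quad p\le y_j,\quad\text{and}\quad\mu(p,y_j)\le\lambda.
\end{equation}
If \(R\in J_\lambda\), the anchor \((R,|Y|)\) qualifies. This covers
\(\lambda=\lambda_{\max}\). Otherwise, let \(j\in J_\lambda\) be a cheap
row selected at scale \(\lambda\), and let \(p=\rd{y_j}{\sigma}\) with
\(\sigma\) as in Step~2. Then \(\mu(p,y_j)<\sigma\le\lambda\), and
\(p\in P_\sigma\cap B_j\) by~\eqref{eq:band}. It remains to show that
\((j,p)\) is probed and is close.

Let \((j',p')\in A_{2\lambda}\) be given by the induction hypothesis. Both
\(j\) and \(j'\) lie in \(J_{2\lambda}\), so
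\(|\rho_j-\rho_{j'}|<2\lambda\). With \(j^*=\max\{j,j'\}\),
inequalities~\eqref{eq:drift} and~\eqref{eq:safe} give
\[
 |\delta(j,y_j)-\delta(j',y_{j'})|\le c_i+\cdots+c_{j^*-1}
 \le\rho_{j^*}-\rho_i<2\lambda.
\]
Replacing \(y_j\) by \(p\) and \(y_{j'}\) by \(p'\) adds at most
\(\lambda+2\lambda\). Thus~\eqref{eq:neighbor} holds, and \((j,p)\) is
probed.

Next, \(\sigma\le\zeta r_j+\Delta\) and row \(j\) is cheap, so
\[
 x:=\WED(U_j,Y[p\dd y_{j+1}))\le d_j+\zeta r_j+\Delta<r_j\le D.
\]
Lemma~\ref{lem:probe} yields
\(e(j,p)\le x+2\zeta r_j+2\Delta\le c_j+3\zeta r_j<r_j\). Hence \((j,p)\)
is close, which proves~\eqref{eq:invariant}.

\emph{Crossing the row.}
Taking \(h=i+1\) in~\eqref{eq:safe} gives \(r_i>\Delta\), so
\(J_\Delta=\{i\}\). By~\eqref{eq:invariant}, the search probed a point
\((i,p)\) with \(p\le y_i\) and \(\mu(p,y_i)\le\Delta\). Here
\(\WED(U_i,Y[p\dd y_{i+1}))\le d_i+\Delta\le2D\). Slide from \(y_i\) to
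\(p\), and follow the path of Lemma~\ref{lem:probe} to \((i+1,y_{i+1})\).
The cost is at most
\(\Delta+(1+2\zeta)(d_i+\Delta)+2\Delta\le(1+2\zeta)c_i\).
\end{proof}

\section{The algorithm for a given budget}

\begin{theorem}[Approximation with a budget]
\label{thm:budget}
For any \(D>0\), one can compute in worst-case time \(\Ot(T)\) a value
\(Q(D)\in[d,\infty]\). If \(d\le D\), then
\(Q(D)\le3d+\varepsilon D/2\) with high probability.
\end{theorem}

\begin{proof}
\emph{One trial.}
Build the nets, apply Lemma~\ref{lem:centers}, and run the search. Let
\(T'=\Ot(T)\) be the sum of the expected-time bounds for these steps, using
Lemma~\ref{lem:time} for the search. Interrupt the construction if it
takes more than \(4T'\) steps. In either case, apply Lemma~\ref{lem:path}
to the shortcuts found. The trial takes \(\Ot(T)\) time and returns at
least \(d\).

\emph{Approximation.}
Suppose \(d\le D\). The radii fail to be sparse with probability at most
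\(1/N\). By Markov's inequality, the probability that they are sparse and
the construction is interrupted is at most \(1/4\). The uninterrupted
search violates the conclusion of Lemma~\ref{lem:safe-cross} with
probability at most \(1/N\). So with probability at least \(1/2\), none of
these occurs. Cross the safe rows by Lemma~\ref{lem:safe-cross} and the
others by Lemma~\ref{lem:centers}. By Lemma~\ref{lem:safe} and
\(\zeta\le\varepsilon/100\), the concatenated path costs at most
\[
 (1+4\zeta)\Bigl(1+\frac{2}{1-4\zeta}\Bigr)\sum_ic_i
 \le(3+22\zeta)(d+4\zeta D)\le3d+35\zeta D\le3d+\varepsilon D/2.
\]
Let \(Q(D)\) be the least result of \(O(\log N)\) independent trials.
\end{proof}

\section{Finding a budget}
\label{sec:budget}

It remains to locate \(d\) within a polynomial factor, whatever the range
of the costs. We use Theorem~\ref{thm:budget} itself to place \(d\) among
the character masses. If \(d\) is far below the next larger mass, then the
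pairing of all massive characters is forced.

\begin{lemma}[A coarse estimate]
\label{lem:coarse}
In \(\Ot(T)\) time, one can compute a finite number \(\widehat d\ge d\)
such that \(\widehat d\le8Nd\) with high probability.
\end{lemma}

\begin{proof}
\emph{The algorithm.}
Sort the distinct masses of the input characters, and add \(0\) and
\(\infty\) to the list. A mass \(D\) \emph{passes} if \(Q(D)\le4D\), and
\emph{fails} otherwise. By convention, \(0\) fails and \(\infty\) passes.
Binary search keeps a failing lower end and a passing upper end. After
\(O(\log N)\) tests, it finds neighbors \(\alpha<\beta\) in the list such
that \(\alpha\) fails and \(\beta\) passes. Then \(d\le4\beta\) always, and
Theorem~\ref{thm:budget} gives \(\alpha\le d\) with high probability.

Let \(H\) be the cost of the alignment that pairs, in order, the characters
of mass greater than \(\alpha\) and leaves all others unpaired. Put
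\(H=\infty\) if \(X\) and \(Y\) have different numbers of such characters.
Return \(\widehat d=\min\{4\beta,H\}\ge d\). This is finite, because
\(\beta=\infty\) implies \(H=\mu(X)+\mu(Y)\).

\emph{Accuracy.}
Assume \(\alpha\le d\). If \(\beta\le2d\), then \(\widehat d\le8d\).
Otherwise, \(\beta-\alpha>d\). A character of mass greater than \(\alpha\)
has mass at least \(\beta\). Leaving it unpaired, or pairing it with a
character of mass at most \(\alpha\), costs at least \(\beta-\alpha>d\). An
optimal alignment therefore pairs all characters of mass greater than
\(\alpha\) with each other, in order. Hence
\(H\le d+N\alpha\le(N+1)d\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases solved exactly were treated in Section~\ref{sec:prelim}.
Otherwise, compute \(\widehat d\), and return \(0\) if \(\widehat d=0\). If
\(\widehat d>0\), return the minimum of \(\widehat d\) and the values
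\(Q(\widehat d/2^h)\) for \(h\in[0\dd\ell+3]\), each computed with fresh
randomness. The output is always at least \(d\), and the total time is
\(\Ot(T)=\Ot(N^{8/5}/\varepsilon^{16/5})\).

With high probability, \(\widehat d\le8Nd\). In that case, either
\(\widehat d=d=0\), or one of the budgets \(D\) satisfies \(d\le D<2d\).
For this budget, Theorem~\ref{thm:budget} gives
\(Q(D)\le3d+\varepsilon D/2\le(3+\varepsilon)d\) with high probability.
\end{proof}

\end{document}
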